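\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{que}{Question}

\newcommand\D{\mathrm{D}}
\newcommand\FO{\mathrm{FO}}
\newcommand\ESO{\mathrm{ESO}}
\newcommand\SBL{\mathrm{SBL}}
\newcommand\Br{\mathrm{Br}}
\newcommand\dom{\mathrm{dom}}
\newcommand\cQ{\mathcal Q}
\newcommand\cG{\mathcal G}
\newcommand\power{\mathcal P}
\newcommand\fd[2]{[#1\mathord\rightarrow #2]}
\newcommand\mvd[2]{[#1\mathord\twoheadrightarrow #2]}
\renewcommand\models\vDash

\title{Generalized quantifiers and the limits of dependence atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the functional dependence atom expresses the scope
dependencies of every monotone generalized quantifier, and we characterize
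the open formulas of Dependence logic with such quantifiers. This solves
problems of Engstr\"om and Kontinen.

We then determine which monotone quantifiers can be eliminated
compositionally, with and without slashed quantifiers. For a monotone
quantifier of type $\langle1\rangle$ with threshold $t(n)$, dependence
atoms give a uniform definition of its branching with itself iff there is
$C$ such that, for each $n$, either $t(n)\le C$ or $t(n)\ge n-C\log n$. For
non-monotone quantifiers we answer a question of Engstr\"om in the negative.
\end{abstract}

\keywords{Dependence logic, Generalized quantifiers, Branching, Uniform
definability, Monotone circuits}

\maketitle

\section{Introduction}

The witness of an existential quantifier is an element, and in Dependence
logic \cite{V07} an atom can say what that element depends on. The witness
of a generalized quantifier is a set. Engstr\"om \cite{E12}, who brought
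these quantifiers into team semantics, proved that the dependencies of such
a set can be expressed by the multivalued dependence atom, and argued that
the functional dependence atom is unsuited to the task.

In this paper we show that functional dependence does suffice, for monotone
quantifiers of every arity. We also locate the point at which atoms stop
being enough. This point is branching, and for the quantifier ``at least
half'' multivalued dependence does not help.

\subsection{Generalized quantifiers and branching}

A quantifier $Q$ of type $\langle k\rangle$ is an isomorphism closed class
of structures $(M,A)$ with $A\subseteq M^k$. We put
$Q_M=\{A\mid(M,A)\in Q\}$ and call $Q$ \emph{monotone} if each $Q_M$ is
closed under supersets. Except in Section \ref{nonmono}, all quantifiers are
monotone, and $\cQ$ is a set of such quantifiers. We allow $Q_M$ to be empty
or to contain $\emptyset$.

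If $Q$ has type $\langle1\rangle$ and $|M|=n$ is finite, then
$Q_M=\{A\mid |A|\ge t(n)\}$ for a unique $t(n)\in\{0,\ldots,n+1\}$, the
\emph{threshold} of $Q$. Following Barwise \cite{B79}, the branching of two
quantifiers of type $\langle1\rangle$ is given by
\[
\Br(Q_1,Q_2)_M=\{R\mid A\times B\subseteq R\text{ for some }
A\in(Q_1)_M,\ B\in(Q_2)_M\}.
\]

Formulas are in negation normal form, so the quantifiers of $\FO(\cQ)$ occur
only positively. The sentences of $\ESO(\cQ)$ have the form
$\exists\bar S\,\theta$ with $\theta\in\FO(\cQ)$. As usual, function
variables and inner existential second-order quantifiers add nothing.
Structures have at least two elements. The definability results lose nothing
by this, since one-element structures can be handled by a separate disjunct.
We write $\log$ for $\log_2$ and $[L]$ for $\{1,\ldots,L\}$.

\subsection{Dependence logic and related logics}

A team $X$ is a set of assignments with a common finite domain $\dom(X)$,
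and $X(\bar x)=\{s(\bar x)\mid s\in X\}$. It satisfies a literal if all its
members do, a conjunction if it satisfies both conjuncts, and
$\varphi\lor\psi$ if it is the union of a team satisfying $\varphi$ and a
team satisfying $\psi$. The truth condition for quantifiers \cite{E12},
including $\exists$ and $\forall$, is
\[
M,X\models Q\bar y\,\varphi\ \text{ iff }\ M,X[F/\bar y]\models\varphi
\text{ for some }F:X\to Q_M,
\]
where $X[F/\bar y]=\{s[\bar b/\bar y]\mid s\in X,\ \bar b\in F(s)\}$. For
the \emph{backslashed} quantifier $Q\bar y\backslash\bar x$ we require that
$F(s)$ be determined by $s(\bar x)$. For the \emph{slashed} quantifier
$Q\bar y/\bar x$ it must be determined by the values of the variables
outside $\bar x$.

The dependence atom $\fd{\bar x}{y}$ holds if $s(y)$ is determined by
$s(\bar x)$ on $X$. The multivalued atom $\mvd{\bar x}{\bar y}$ holds if
$s[\bar b/\bar y]\in X$ whenever $s\in X$ and
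$(s(\bar x),\bar b)\in X(\bar x\bar y)$. An atom with variables $\bar z$ is
\emph{local} if its truth depends only on $M$ and $X(\bar z)$. Dependence,
independence, inclusion and exclusion atoms are local, but the multivalued
atom is not.

The logic $\D(\cQ)$ is $\FO(\cQ)$ with dependence atoms, and $\SBL(\cQ)$ is
$\FO(\cQ)$ with slashed and backslashed quantifiers. We regard the first as
part of the second, reading $\fd{\bar x}{y}$ as
$\exists z\backslash\bar x\,(z=y)$. The following standard facts are proved
by induction on formulas.
\begin{itemize}
\item Formulas of $\SBL(\cQ)$ hold in the empty team and are preserved under
subteams.
\item Formulas of $\FO(\cQ)$ are flat: they hold in $X$ iff they hold of
every $s\in X$.
\item The truth of $\varphi\in\D(\cQ)$ depends only on the restriction of
the team to the free variables of $\varphi$.
\item If $\varphi\in\SBL(\cQ)$ and $\bar w$ occurs neither in $\varphi$ nor
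in $\dom(X)$, then $\varphi$ has the same truth value in $X$, in
$X[\bar a/\bar w]$ for constant $\bar a$, and in the team $X[M/\bar w]$ of
all extensions.
\end{itemize}
Hence a team satisfies $\varphi$ or satisfies $\psi$ iff it satisfies
\[
\varphi\sqcup\psi:=\exists v\exists v'\bigl(\fd{}{v}\land\fd{}{v'}\land
((v=v'\land\varphi)\lor(v\ne v'\land\psi))\bigr).
\]

Kontinen and V\"a\"an\"anen \cite{KV09} proved that the formulas of $\D$
define the downward closed $\ESO$ properties of nonempty teams. Engstr\"om
and Kontinen \cite{EK13} proved that $\D(Q)\equiv\ESO(Q)$ for sentences,
provided that $\emptyset\notin Q_M$ for all $M$, and they characterized the
open formulas of Independence logic with $Q$. They left three problems: to
express slashed and backslashed quantifiers in $\D(Q)$, to characterize the
open formulas of $\D(Q)$, and to remove the proviso. All three are solved in
Section \ref{qdep}.

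\subsection{Compositional translations}

A \emph{context} $\Phi$ is a formula that may contain occurrences of a hole
$\bullet$, and $\Phi[\varphi]$ is the result of filling them with $\varphi$.

\begin{defin}
A context $\Phi$ \emph{uniformly defines} $Q\bar y$ if it has no free
variables or non-logical symbols, it binds $\bar y$ above each hole, and
$\Phi[\varphi]$ is equivalent to $Q\bar y\,\varphi$ for every $\varphi$. For
$Q\bar y\backslash\bar x$ and $Q\bar y/\bar x$ the context may also mention
$\bar x$.
\end{defin}

We always assume that the variables bound in $\Phi$ are not in the domain of
the team and, apart from $\bar y$, do not occur in $\varphi$. In positive
results $\varphi$ is any formula of the logic at hand, possibly with further
monotone quantifiers. Negative results use only atomic $\varphi$.

The point of the definition is that $\Phi$ does not know the free variables
of $\varphi$, so that it gives one clause of a compositional translation.
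This is the notion under which Galliani \cite{G13} showed that the
quantifier $\forall^1$ is not uniformly definable in $\D$; see also
\cite{HLV24}. In \cite{E12} it is asked for which $Q$ there is a
compositional translation of $\SBL(Q)$ into $\SBL$, and in particular
whether there is one for the quantifier $Q_0$, ``infinitely many''. Theorem
\ref{sbl} answers this, and Theorems \ref{test} and \ref{polylog} answer the
same question for $\D$.

It is also shown in \cite{E12} that $Q_1x\,Q_2y/x$ uniformly defines
$\Br(Q_1,Q_2)$. Sevenster \cite{S14} showed that such prefixes take us
beyond $\FO(\mathtt{most})$. That does not decide whether atoms can replace
the slash, since $\D$ already expresses all of NP on finite structures. For
$Q_1=Q_2$ this is decided by Theorem \ref{branch}.

\section{Generalized quantifiers}

\subsection{Quantifiers and dependence}\label{qdep}

By an argument in \cite{E12}, there is no downward closed atom $\alpha$ such
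that $Qy(\alpha\land\varphi)$ expresses $Qy\backslash\bar x\,\varphi$ for
all $Q$. The obstacle lies in the shape of this formula. For a monotone
quantifier we need not control the chosen sets themselves. We can let them
be chosen freely, and then ask for supersets with the right dependence. As
in \cite{KV09}, a set is coded as the place where two functions agree.

\begin{thm}\label{back}
For every monotone $Q$ of type $\langle k\rangle$ and every
$\varphi\in\D(\cQ)$, the formula $Q\bar y\backslash\bar x\,\varphi$ is
equivalent to
\[
Q\bar z\,\forall\bar y\,\exists v\exists v'\bigl(
\fd{\bar x\bar y}{v}\land\fd{\bar x\bar y}{v'}\land
(\bar y\ne\bar z\lor v=v')\land(v\ne v'\lor\varphi)\bigr).
\]
\end{thm}
\begin{proof}
If $\emptyset\in Q_M$ both formulas hold in every team, so assume otherwise.
Suppose that $G$ witnesses $Q\bar y\backslash\bar x\,\varphi$ in $X$. Use
$G$ for $Q\bar z$, and choose $v,v'$ as functions of $\bar x\bar y$ that
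agree exactly when the value of $\bar y$ is in $G(s)$. All four conjuncts
then hold.

Conversely, suppose that the displayed formula holds, with $F$ as the
witness for $Q\bar z$. No $F(s)$ is empty, so $v$ and $v'$ are given by
functions $f,f'$ defined at $(s(\bar x),\bar b)$ for all $s\in X$ and
$\bar b\in M^k$. Put
\[
G(s)=\{\bar b\mid f(s(\bar x),\bar b)=f'(s(\bar x),\bar b)\}.
\]
This set is determined by $s(\bar x)$. The third conjunct gives
$F(s)\subseteq G(s)$, so $G(s)\in Q_M$. By the fourth conjunct and downward
closure, the assignments with $v=v'$ form a team satisfying $\varphi$. Its
restriction to $\dom(X)\cup\bar y$ is $X[G/\bar y]$.
\end{proof}

The same order of events, first choosing and then checking against a guessed
relation, works in much greater generality. Let $\theta$ be a formula of
$\FO(\cQ)$ with additional relation symbols $\bar S$ and $P$, where $P$ is
$k$-ary and occurs only positively. Consider the following condition on
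$M$, $X$ and a formula $\varphi$, which may contain slashed and backslashed
quantifiers.
\begin{quote}
($*$) There are $F:X\to\power(M^k)$ and relations $\bar S_s$, for $s\in X$,
such that $M,X[F/\bar y]\models\varphi$ and
$(M,\bar S_s,F(s)),s\models\theta$ for all $s\in X$.
\end{quote}

\begin{lemma}\label{main}
Let $\bar x$ be a possibly empty tuple of variables.
\begin{enumerate}
\item[(a)] There is a context $\Phi$ of $\D(\cQ)$ such that
$M,X\models\Phi[\varphi]$ iff $(*)$ holds with $\bar S_s$ determined by
$s(\bar x)$.
\item[(b)] There is a context $\Phi$ of $\SBL(\cQ)$ such that
$M,X\models\Phi[\varphi]$ iff $(*)$ holds with $\bar S_s$ determined by the
values of the variables outside $\bar x$.
\end{enumerate}
The free variables of $\Phi$ are among $\bar x$ and those of $\theta$, and
its non-logical symbols are among those of $\theta$ other than $\bar S,P$.
If $P$ does not occur in $\theta$, then $\Phi$ has no hole.
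\end{lemma}
\begin{proof}
Assume first that every quantifier $Q$ in $\theta$ is \emph{proper}, meaning
that $Q_M\ne\emptyset$ and $\emptyset\notin Q_M$ for all $M$. The usual
prenex laws then hold, so we may write $\theta$ as $\Pi\theta_0$ with
$\theta_0$ quantifier free. List the atoms of $\theta_0$ that involve
$\bar S$ or $P$. Let $\bar t_j$ be the arguments of the $j$th one, and let
$J_S$ be the set of indices of the atoms with symbol $S$. Take new variables
$c_j,c_j'$, write $\gamma_j$ for $c_j=c_j'$, and obtain $\theta_1$ from
$\theta_0$ by replacing the $j$th atom by $\gamma_j$. Let $\bar w$ list
$\bar c,\bar c'$ and the variables of $\Pi$. For (a), put
\begin{align*}
\kappa_S&=\forall\bar z\,\exists v\exists v'\Bigl(
\fd{\bar x\bar z}{v}\land\fd{\bar x\bar z}{v'}\land
\bigwedge_{j\in J_S}\bigl(\bar z\ne\bar t_j\lor
(v=v'\leftrightarrow\gamma_j)\bigr)\Bigr),\\
\eta&=\forall\bar y\Bigl(\Bigl(\bigwedge_{j\in J_P}
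(\lnot\gamma_j\lor\bar y\ne\bar t_j)\Bigr)\lor\forall\bar w\,\bullet\Bigr),\\
\Phi&=\Pi\,\exists\bar c\,\exists\bar c'\Bigl(\theta_1\land
\bigwedge_{S\in\bar S}\kappa_S\land\eta\Bigr),
\end{align*}
omitting $\eta$ if $P$ does not occur.

Let $Y$ be a team obtained from $X$ by evaluating the prefix of $\Phi$, and
let $Y_s$ consist of the extensions of $s$ in $Y$. By properness $Y_s$ is
nonempty. We make two observations.

First, $Y$ satisfies $\kappa_S$ iff there are relations $S_s$, determined by
$s(\bar x)$, such that every member of $Y_s$ satisfies
$\gamma_j\leftrightarrow S_s(\bar t_j)$ for all $j\in J_S$. Indeed, $S_s$
corresponds to the set of values of $\bar z$ at which $v=v'$.

Second, let $F_Y(s)$ be the set of values taken by the tuples $\bar t_j$,
$j\in J_P$, under members of $Y_s$ that satisfy $\gamma_j$. Then $Y$
satisfies $\eta[\varphi]$ iff $X[F_Y/\bar y]$ satisfies $\varphi$. For by
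downward closure we may send to the right disjunct exactly the assignments
that falsify the left one. The team that then reaches the hole is
$X[F_Y/\bar y][M/\bar w]$.

Suppose that $Y$ witnesses $\Phi[\varphi]$. As $P$ occurs positively, every
member of $Y_s$ satisfies $\theta_0$ in $(M,\bar S_s,F_Y(s))$. By flatness
$s$ satisfies $\Pi\theta_0$ there, so $(*)$ holds with $F=F_Y$. Conversely,
assume $(*)$. For each $s$ choose witnesses for $\Pi$ in
$(M,\bar S_s,F(s))$, and give each $\gamma_j$ the truth value of its atom.
The resulting team $Y$ satisfies $\theta_1$ and each $\kappa_S$. It
satisfies $\eta[\varphi]$ because $F_Y(s)\subseteq F(s)$.

For (b), delete the dependence atoms in $\kappa_S$ and replace
$\exists v\exists v'$ by
$(\exists v/\bar w\bar x)(\exists v'/\bar w\bar xv)$. By downward closure
the witnesses may be taken to be singletons. The first observation then
holds with the new condition on $S_s$, and the rest is unchanged.

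It remains to remove the assumption of properness. Let $Q^\circ$ be
$\exists$ on domains where $\emptyset\in Q_M$, be $\forall$ where
$Q_M=\emptyset$, and be $Q$ elsewhere. It is proper, and by downward closure
\[
Q^\circ\bar z\,\chi\ \equiv\
(Q\bar z\,\chi\land\exists\bar z\,\chi)\sqcup\forall\bar z\,\chi .
\]
Let $\tau$ assign one of $\top,\bot,\circ$ to each quantifier from $\cQ$ in
$\theta$. Obtain $\theta_\tau$ by replacing subformulas $Q\bar z\,\chi$ by
$\top$, $\bot$ or $Q^\circ\bar z\,\chi$ accordingly. Let $\beta_\tau$ be the
conjunction of the sentences $Q\bar z\,\bot$ for $\tau(Q)=\top$ and
$Q\bar z\,\top$ for $\tau(Q)=\circ$. Then $\beta_\tau\land\theta_\tau$
always implies $\theta$. Moreover, on each domain some $\tau$ makes
$\beta_\tau$ true and $\theta_\tau$ equivalent to $\theta$. So if
$\Phi_\tau$ is the context for $\theta_\tau$, then
$\bigsqcup_\tau(\beta_\tau\land\Phi_\tau)$ is as required.
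\end{proof}

The expressive power of open formulas can now be read off.

\begin{thm}\label{open}
Let $\cQ$ be any set of monotone quantifiers, and let $\mathcal K$ be a
class of pairs $(M,X)$ with $\dom(X)=\{\bar x\}$. The following are
equivalent.
\begin{enumerate}
\item $\mathcal K$ is defined by a formula of $\D(\cQ)$.
\item $\mathcal K$ is defined by a formula of $\SBL(\cQ)$.
\item $\mathcal K$ contains every $(M,\emptyset)$, is closed under subteams,
and there is a sentence $\psi(R)$ of $\ESO(\cQ)$ such that
$(M,X)\in\mathcal K$ iff $(M,X(\bar x))\models\psi$.
\end{enumerate}
For sentences, $\D(\cQ)\equiv\SBL(\cQ)\equiv\ESO(\cQ)$.
\end{thm}
\begin{proof}
Clearly (1) implies (2). To get (3) from (2), write out the truth conditions
as in \cite{EK13}, with an existentially quantified relation for the team at
each subformula. A quantifier leading from a team $R$ to a team $R'$
contributes a relation $S$ and the condition
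\[
\forall\bar u\bigl(R(\bar u)\to Q\bar y\,S(\bar u',\bar y)\bigr)\land
\forall\bar u\bar y\bigl(R(\bar u)\land S(\bar u',\bar y)\to
R'(\bar u,\bar y)\bigr),
\]
where $\bar u'$ lists the variables on which its witness may depend.

Assume (3), with $\psi=\exists\bar S\,\theta$. Apply Lemma \ref{main}(a),
with the empty tuple, to $\theta\land R(\bar x)$, counting $R$ among the
guessed relations. A nonempty team $X$ satisfies the resulting formula iff
some $R\supseteq X(\bar x)$ satisfies $\psi$. By closure under subteams this
means that $(M,X)\in\mathcal K$. For a sentence $\exists\bar S\,\theta$,
apply the lemma to $\theta$ itself and the team $\{\epsilon\}$ of the empty
assignment.
\end{proof}

\subsection{Eliminating quantifiers}

With slashed quantifiers at hand, the obvious necessary condition for a
compositional translation is also sufficient.

\begin{thm}\label{sbl}
A monotone quantifier $Q$ is uniformly definable in $\SBL(\cQ)$ iff it is
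definable in $\ESO(\cQ)$. In that case its slashed and backslashed versions
are uniformly definable in $\SBL(\cQ)$ too. Moreover, there is then a
context $\Psi$ of $\D(\cQ)$ such that $\Psi[\varphi]$ always implies
$Q\bar y\,\varphi$ and is equivalent to it on infinite structures.
\end{thm}
\begin{proof}
If $\Phi$ uniformly defines $Q$, then the sentence $\Phi[P(\bar y)]$ defines
$Q$, and Theorem \ref{open} applies. Conversely, let
$\exists\bar S\,\theta'(\bar S,T)$ say that $T\in Q_M$. Put
\[
\theta=\theta'\land\forall\bar z\,(T(\bar z)\to P(\bar z)),
\]
counting $T$ among the guessed relations. By downward closure, $(*)$ says
that $s\mapsto T_s$ witnesses $Q\bar y\,\varphi$. Since $\bar S_s$ may be
chosen as a function of $T_s$, Lemma \ref{main}(a) gives a definition of
$Q\bar y\backslash\bar x$. Part (b) gives one of $Q\bar y/\bar x$ and, with
the empty tuple, of $Q\bar y$.

Finally let $\Psi=\exists u\,\Phi$, where $\Phi$ is the context for
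$Q\bar y\backslash u$. Then $\Psi[\varphi]$ implies $Q\bar y\,\varphi$ for
$\varphi$ without slashes, as we see by keeping one value of $u$ for each
assignment. If $M$ is infinite then $|X|\le|M|$, so $u$ can be chosen
injectively, and the converse holds as well.
\end{proof}

Thus $\SBL(Q)$ translates compositionally into $\SBL$ exactly when $Q$ is
definable in $\ESO$. This includes $Q_0$. Since $Q_0$ is empty on finite
domains, $\Psi$ even defines it uniformly in $\D$.

\subsection{Non-monotone quantifiers}\label{nonmono}

Question 3 of \cite{E12} asks for truth conditions for non-monotone
quantifiers that extend those of the monotone case, agree with Tarskian
semantics on flat formulas, and make the prefixes $Q_1x\,Q_2y/x$ and
$Q_2y\,Q_1x/y$ equivalent. Later work has analysed the proposal of
\cite{E12} further \cite{B19}, or has changed the semantics of the whole
logic \cite{E24}. We show that the requirements cannot be met for even one
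non-monotone quantifier.

\begin{prop}\label{imposs}
Let $Q$ be any quantifier of type $\langle1\rangle$. Keep the above truth
conditions for literals and for $\exists$ and $\forall$, plain or slashed.
Suppose that $Qx$ and $Qx/y$ are interpreted so that:
\begin{enumerate}
\item the truth of a sentence $Qx\,\varphi$ depends only on the domain and
on the set of teams over $\{x\}$ that satisfy $\varphi$;
\item $Qx\,P(x)$ is true iff $P\in Q_M$;
\item $Qx\,Q'y/x\,R(x,y)$ and $Q'y\,Qx/y\,R(x,y)$ are equivalent for
$Q'=\exists,\forall$.
\end{enumerate}
Then $Q$ is monotone.
\end{prop}
\begin{proof}
Let $A\in Q_M$ and $A\subseteq B\subseteq M$. Fix $b\in M$ and put
\[
R=(A\times\{b\})\cup(B\times(M\setminus\{b\})).
\]
The teams over $\{x\}$ satisfying $\forall y/x\,R(x,y)$ are the subsets of
$A$, and those satisfying $\exists y/x\,R(x,y)$ are the subsets of $B$. By
(1) and (2), $Qx\,\forall y/x\,R(x,y)$ is true. By (3), the full team over
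$\{y\}$ satisfies $Qx/y\,R(x,y)$. Since $M\in\exists_M$, the sentence
$\exists y\,Qx/y\,R(x,y)$ is true, and by (3) so is
$Qx\,\exists y/x\,R(x,y)$. Now (1) and (2) give $B\in Q_M$.
\end{proof}

The same relation bears on Sher's branching \cite{Sh90}, which requires a
\emph{maximal} product inside $R$ with factors in the two quantifiers. Take
$|A|=1$ and $|B|=2$. Sher's branching of ``exactly one'' and $\exists$ holds
of $R$ and fails of $B\times M$. Yet both relations give
$\exists y/x\,R(x,y)$ the same teams. So no truth condition satisfying (1)
makes $Q_1x\,Q_2y/x$ express Sher's branching.

\section{Dependence as an atom}

On a finite structure an atom sees only a bounded number of variables, while
the team may have arbitrarily many. Whatever the atoms record must therefore
serve for all members of $Q_M$ at once.

By an \emph{evaluation} of a formula we mean an assignment of teams to its
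subformula occurrences that witnesses its truth. Given a context $\Phi$, let
$\theta_\Phi(\bar S,P)$ be the sentence obtained by replacing each hole by
$P(\bar y)$, and each occurrence $\alpha$ of a non-first-order atom by
$S_\alpha(\bar z_\alpha)$. Here $\bar z_\alpha$ lists the variables of
$\alpha$.

\begin{lemma}\label{advice}
Suppose that $\Phi$ is built with local atoms and quantifiers from $\cQ$,
and that it uniformly defines $Q$. Then on every finite $M$ there are
relations $S_\alpha$, each satisfying the corresponding atom, such that
\[
Q_M=\{A\mid(M,\bar S,A)\models\theta_\Phi\}.
\]
\end{lemma}
\begin{proof}
Choose $m$ and $R\subseteq M^{m+k}$ so that every subset of $M^k$ is a
section $R_{\bar a}$ with $\bar a\in M^m$. Let $X$ be the team over new
variables $\bar x$ consisting of those $\bar a$ with $R_{\bar a}\in Q_M$. It
satisfies $Q\bar y\,R(\bar x,\bar y)$, so we can fix an evaluation of
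$\Phi[R(\bar x,\bar y)]$ in $X$. Let $S_\alpha=Y_\alpha(\bar z_\alpha)$,
where $Y_\alpha$ is the team at $\alpha$.

As $\bar x$ does not occur in $\Phi$, the evaluation splits into fibres, one
for each $\bar a\in X$. The fibre over $\bar a$ is an evaluation of
$\theta_\Phi$ in $(M,\bar S,R_{\bar a})$. By flatness, $\theta_\Phi$ thus
holds of every member of $Q_M$.

Suppose that it also holds of $R_{\bar a}$ for some $\bar a\notin X$. Add an
evaluation witnessing this as a new fibre. The relations
$Y_\alpha(\bar z_\alpha)$ do not change, so every atom is still satisfied.
Hence $X\cup\{\bar a\}$ satisfies $Q\bar y\,R(\bar x,\bar y)$, which
contradicts $R_{\bar a}\notin Q_M$.
\end{proof}

\begin{defin}
A sentence $\theta(\bar S,P)$, positive in $P$, is \emph{sound} for $Q$ if
$(M,\bar S,A)\models\theta$ implies $A\in Q_M$, for all finite and infinite
structures. It is \emph{complete on $M$} if a single choice of $\bar S$,
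called the \emph{advice}, makes it true of every $A\in Q_M$. A \emph{test}
for $Q$ is a sound sentence that is complete on every finite $M$.
\end{defin}

\begin{thm}\label{test}
A monotone quantifier is uniformly definable in $\D(\cQ)$ iff it is
definable in $\ESO(\cQ)$ and has a test in $\FO(\cQ)$.
\end{thm}
\begin{proof}
Let $\Phi$ uniformly define $Q$. Then $Q$ is definable in $\ESO(\cQ)$ by
Theorem \ref{sbl}. Conjoin $\theta_\Phi$ with first-order sentences saying
that each $S_\alpha$ satisfies the dependence $\alpha$. By downward closure
the result implies $\Phi[P(\bar y)]$, so it is sound. It is complete on
finite domains by Lemma \ref{advice}.

Conversely, apply Lemma \ref{main}(a), with the empty tuple, to a test. The
resulting $\Phi[\varphi]$ always implies $Q\bar y\,\varphi$, and is
equivalent to it on finite structures. With $\Psi$ from Theorem \ref{sbl},
the context $\Phi\sqcup\Psi$ uniformly defines $Q$.
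\end{proof}

In building tests we use three conveniences. The advice may contain
functions, families of sets or functions indexed by a fixed power of $M$,
and witnesses for $\ESO$ conditions. A test may be a disjunction of sound
sentences, one of which is complete on each finite domain. Lastly, domains
with $Q_M=\emptyset$ need no attention.

\subsection{Quantifiers of type $\langle1\rangle$}

Constant-depth circuits can count exactly up to polylogarithmic thresholds
\cite{FKPS85,DGS86}. We adapt the hashing behind this fact. The additional
difficulty is that a test has to be sound for arbitrary advice, also on
infinite domains.

\begin{thm}\label{polylog}
A monotone quantifier $Q$ of type $\langle1\rangle$ is uniformly definable
in $\D$ iff it is definable in $\ESO$ and there is $c$ such that
\[
\min(t(n),n-t(n))\le(\log n)^c\quad\text{for all large }n.
\]
\end{thm}
\begin{proof}
A test with fixed advice gives circuits of constant depth and polynomial
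size for the threshold $t=t(n)$. If $m=\min(t,n-t)\ge1$, fixing inputs
yields such a circuit for the majority of $2m-1$ bits. By H{\aa}stad
\cite{H86}, for each fixed depth there is $\varepsilon>0$ such that this
requires size $2^{m^\varepsilon}$ for large $m$. The bound follows.

For the converse we construct a test. Each of finitely many sizes $n$ is
covered by the sentence ``$|M|=n$ and $P$ has at least $t(n)$ elements''. So
let $n$ be large. Take $c$ to be a positive integer, and put
$\ell=\lfloor(\log n)^c\rfloor$, $L=\lceil\sqrt{\log n}\,\rceil$ and $d=2c$,
so that $L^d\ge\ell$. We regard $[L]$ as a subset of $M$.

We claim that there are maps $h_p:M\to[L]$, for $p\in M$, with the following
property: if $B\subseteq M$ and $|B|=b_1+\cdots+b_L\le\ell$, then some $h_p$
takes each value $i$ on exactly $b_i$ elements of $B$. A random map
$M\to[\ell^2]$ is injective on a given $\ell$-set with probability more than
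$1/2$. By the union bound, some family of $\lceil\ell\log n\rceil$ maps
contains an injective one for every $\ell$-set. Compose these maps with the
at most $(\ell^2+1)^L$ nondecreasing maps $[\ell^2]\to[L]$. This gives at
most $n$ maps, and proves the claim.

The advice contains a set $T$ with witnesses for $T\in Q_M$, its complement
$U$, a family $(h_p)_{p\in M}$ of maps $M\to M$, a relation
$G\subseteq M^d$, a map $f:M\to M$, and injections witnessing the
comparisons of cardinalities below. Write $\Pi$ for
$\exists p_1\forall i_1\cdots\exists p_d\forall i_d$ and $C(a)$ for
$\bigwedge_jh_{p_j}(a)=i_j$. The test says that $T\in Q_M$ and that one of
the following holds:
\begin{enumerate}
\item[(i)] $|G|=|T|\le|U|$ and
$\Pi\bigl(G(\bar\imath)\to\exists a(C(a)\land P(a))\bigr)$.
\item[(ii)] $|G|=|U|$, every element of $U$ is $f(a)$ for some $a$ in $P$,
and
\[
\Pi\,\exists a\forall b\bigl(C(b)\to P(b)\lor(b=a\land
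G(\bar\imath))\bigr).
\]
\end{enumerate}

\emph{Soundness.} Let $A$ interpret $P$, and fix Skolem functions for the
$p_j$. Each $\bar\imath\in M^d$ then determines a cell $\{a\mid C(a)\}$, and
these cells partition $M$. Thus (i) gives $|T|\le|A|$, and (ii) gives
$|M\setminus A|\le|U|\le|A|$. In both cases we obtain
\[
|T|\le|A|\quad\text{and}\quad|M\setminus A|\le|U|.
\]
Indeed, for finite $M$ these two inequalities are equivalent, while for
infinite $M$ we have $|U|=|M|$ in (i) and $|A|=|M|$ in (ii). It follows that
$A$ has a subset $A'$ with $|A'|=|T|$ and $|M\setminus A'|=|U|$. By
isomorphism closure and monotonicity, $A\in Q_M$.

\emph{Completeness.} Take $|T|=t$ and the maps $h_p$ of the claim. If
$t\le\ell$, choose $G\subseteq[L]^d$ of size $t$. Given $A\in Q_M$, let
$B\subseteq A$ have size $t$. By the claim we can choose $p_1,p_2,\ldots$ in
turn so that, after each step $j$, the number of $a\in B$ satisfying the
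first $j$ equations of $C(a)$ equals the number of tuples in $G$ that begin
with $i_1,\ldots,i_j$. In the end the cell of $\bar\imath$ contains one
element of $B$ if $\bar\imath\in G$, and none otherwise. Hence (i) holds.

If $r=n-t\le\ell$, do the same with $|G|=r$ and a set
$B\supseteq M\setminus A$ of size $r$. Since $r(r+1)\le n$, we can choose
$f$ to take each value in $U$ more than $r$ times. Then (ii) holds.
\end{proof}

For example, ``at least $\log n$'' can be eliminated compositionally from
Dependence logic. The quantifier ``at least half'' cannot, although it adds
no expressive power.

\subsection{Branching}

We now keep $Q$ in the language and ask whether atoms can make it branch.

\begin{thm}\label{branch}
For a monotone quantifier $Q$ of type $\langle1\rangle$ the following are
equivalent.
\begin{enumerate}
\item $\Br(Q,Q)$ is uniformly definable in $\D(Q)$.
\item $\Br(Q,Q)$ is uniformly definable, for atomic $\varphi$, using
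arbitrary local atoms and arbitrary monotone quantifiers of type
$\langle1\rangle$.
\item There is $C$ such that for each $n\ge2$, either $t(n)\le C$ or
$t(n)\ge n-C\log n$.
\end{enumerate}
\end{thm}

We need two lemmas. Let $B_m^{a,b}$ be the Boolean function saying that a
relation on $[m]\times[m]$ includes a product of $a$ rows and $b$ columns.
Monotone circuits have binary gates $\land,\lor$ and may use constants. The
first lemma is an application of Razborov's method of approximations
\cite{R85}.

\begin{lemma}\label{biclique}
Let $\ell\ge2$ and $k=12\ell^3$. For large $m$, every monotone circuit for
$B_m^{k,k}$ has more than $m^{\ell-1}$ gates.
\end{lemma}
\begin{proof}
View rows and columns as the $2m$ vertices of a bipartite graph. A
\emph{positive input} is a uniformly random $k\times k$ product, with vertex
set $Y$. A \emph{negative input} contains each edge independently with
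probability $p=m^{-3/k}$. It includes a $k\times k$ product with probability
at most $m^{2k}p^{k^2}=m^{-k}$.

A family of vertex sets \emph{accepts} a positive input if one of its
members is included in $Y$. It accepts a negative input if, for one of its
members $Z$, all edges between the rows and the columns of $Z$ are present.
Put $q=\lceil p^{-\ell^2}\ln^2m\rceil$ and $K=(\ell+1)!\,q^\ell$. Then
$K^2\le m$ for large $m$.

Given a circuit with at most $m^{\ell-1}$ gates, we attach to each node a
family of at most $K$ sets of size at most $\ell$. The variable $(a,b)$ gets
$\{\{a,b\}\}$, and the constants $0$ and $1$ get $\emptyset$ and
$\{\emptyset\}$. At a disjunction we take the union of the two families. At
a conjunction we take all unions of one set from each family, discarding
those of size more than $\ell$. As long as more than $K$ sets remain, the
Erd\H os--Rado lemma \cite{ER60} provides $q$ of them whose pairwise
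intersections all equal one core, and we replace them by the core. This
happens at most $K^2$ times per gate.

Only discarding can lose a positive input. It does so with probability at
most $K^2(k/m)^{\ell+1}$ per gate. Only replacement can gain a negative
input. The $q$ sets in a replacement span disjoint sets of edges outside the
core, each of size at most $\ell^2$. So this has probability at most
$(1-p^{\ell^2})^q\le e^{-\ln^2m}$ per replacement. Both total errors tend to
$0$.

Thus the output family accepts a positive input with probability tending to
$1$, and a negative input with probability tending to $0$. By the latter it
does not contain $\emptyset$. But then it accepts a positive input with
probability at most $Kk/m$, which tends to $0$.
\end{proof}

A family $\cG$ \emph{shatters} a set $W$ if every subset of $W$ has the form
$G\cap W$ with $G\in\cG$. Naor, Schulman and Srinivasan \cite{NSS95}
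construct, deterministically and in time polynomial in $n$ and $2^k$, a
family of $2^kk^{O(\log k)}\log n$ subsets of $[n]$ that shatters every set
of size at most $k$. We need such a family together with a certificate that
remains valid on infinite domains.

\begin{lemma}\label{shatter}
For each positive integer $C$ there is an $\ESO$ sentence $\upsilon(U,\cG)$,
where $U$ is a set and $\cG$ a family of sets indexed by a fixed power of
$M$, such that:
\begin{enumerate}
\item in every model of $\upsilon$, the family $\cG$ shatters each finite
set of size at most $8|U|$;
\item if $|M|=n$ is finite and large and $|U|\le C\log n$, then some $\cG$
satisfies $\upsilon$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Fagin's theorem \cite{F74} there is an $\ESO$ sentence $\upsilon_1$ whose
finite models are those where $|U|\le C\log n$ and, under some enumeration
of $M$, the family $\cG$ includes the family of \cite{NSS95} for
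$k=\min(n,\lfloor8C\log n\rfloor)$. That family has polynomial size.

Let $\upsilon_2$ assert the existence of the following objects.
\begin{itemize}
\item A linearly ordered set $J$ with least element $0$, in which each
element that is not greatest has an immediate successor.
\item Sets $J_1,J_2$ and binary relations coding injections
$M\to\power(J_2)$, $J_2\to\power(J_1)$ and $J_1\to\power(J)$.
\item Subfamilies $\cG_j\subseteq\cG$, for $j\in J$, such that $\cG_0$
separates points and $\cG_{j+1}$ contains the complements, binary unions and
binary intersections of members of $\cG_j$.
\end{itemize}
In an infinite model of $\upsilon_2$ the order $J$ is infinite. So $\cG$
includes the Boolean algebra generated by $\cG_0$, which shatters every
finite set. On a large finite domain we can take
$|\cG_0|=\lceil\log n\rceil$ and $|J|=\log\log\log n+O(1)$. Since
$|\cG_{j+1}|\le3|\cG_j|^2$, all layers together need only
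$(\log n)^{O(\log\log n)}\le n$ sets. Hence $\upsilon_1\land\upsilon_2$ is
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{branch}]
Clearly (1) implies (2).

\smallskip
\emph{(2) implies (3).} Write $t=t(n)$; we may assume $1\le t<n$. Threshold
functions of $n$ bits have monotone circuits of depth $O(\log n)$
\cite{Va84}. By Lemma \ref{advice}, so does $B_n^{t,t}$. In particular it
has monotone circuits of polynomial size.

Suppose that $1\le a,b\le\min(m,t)$ and $m-a,m-b\le n-t$. Then $B_m^{a,b}$
arises from $B_n^{t,t}$ by fixing inputs. To see this, add $t-a$ full rows
and $t-b$ full columns to an $m\times m$ matrix, and then add rows and
columns that are entirely zero until the size is $n\times n$.

First take $m=\min(t,n-t)$, so that all $a,b\in[m]$ are allowed. By the
Frobenius--K\H onig theorem, the complement of $R\subseteq[m]\times[m]$ has
no perfect matching iff $B_m^{a,m+1-a}(R)$ holds for some $a\in[m]$.
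Exchanging $\land$ with $\lor$ and $0$ with $1$, we obtain a monotone
circuit of depth $O(\log n)$ for bipartite perfect matching on $m+m$
vertices. Raz and Wigderson \cite{RW92} proved that this function needs
monotone depth $\Omega(m)$. Hence $\min(t,n-t)=O(\log n)$, which settles the
case $t>2n/3$.

If $t\le2n/3$, take $m=\lfloor n/3\rfloor$ instead. Whenever
$k\le\min(m,t)$, the function $B_m^{k,k}$ then has monotone circuits of size
$n^{O(1)}$, with an exponent independent of $k$. By Lemma \ref{biclique},
$t$ is bounded for these $n$.

\smallskip
\emph{(3) implies (1).} Since $\Br(Q,Q)$ is definable in $\ESO(Q)$, by
Theorem \ref{test} it suffices to find a test in $\FO(Q)$. For any constant
$C'$ the sentence
\[
\bigvee_{j\le C'}\exists x_1\cdots\exists x_j\Bigl(
\bigl(Qx\bigvee_{i\le j}x=x_i\bigr)\land
Qy\bigwedge_{i\le j}P(x_i,y)\Bigr)
\]
is sound, and it is complete when $t\le C'$. Taking $C'$ large, we also
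cover all small $n$. The sound sentence
$Qx\top\land\forall x\forall y\,P(x,y)$ covers $t=n$. It remains to treat
large $n$ with $1\le r=n-t\le C\log n$. We use colour coding, in the spirit
of \cite{AYZ95}.

The advice consists of a nonempty set $U$, a family $\cG$ with witnesses for
$\upsilon(U,\cG)$, a family $\mathcal R$ of maps $M\to U$ that fix $U$
pointwise, and a family $\Sigma$ of maps $M\to\{0,1\}^3$. We also regard
members of $\cG^3$ as maps $M\to\{0,1\}^3$. Our sentence states these
conditions on the advice, together with $Qx\,\lnot U(x)$ and
\begin{multline}\label{csp}
\exists\rho,\rho'\in\mathcal R\ \ \forall g,g'\in\cG^3\ \
\exists\sigma,\sigma'\in\Sigma\\
\forall a\forall b\,\bigl(P(a,b)\lor g(a)=\sigma(\rho(a))\lor
g'(b)=\sigma'(\rho'(b))\bigr).
\end{multline}

\emph{Completeness.} Take $|U|=r$, and $\cG$ from Lemma \ref{shatter}. Let
$\Sigma$ contain an extension of each of the $8^r$ maps $U\to\{0,1\}^3$. A
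random map $M\to U$ fixing $U$ is injective on a given $r$-set with
probability $j!/r^j\ge e^{-r}$, where $j$ points of the set lie outside $U$.
So there is a family $\mathcal R$ of $\lceil e^rr\ln n\rceil$ such maps
containing an injective one for every $r$-set. All these families have
polynomial size.

Let $R\in\Br(Q,Q)_M$ interpret $P$. There are $r$-sets $V,V'$ with
$(M\setminus V)\times(M\setminus V')\subseteq R$. Choose $\rho$ injective on
$V$ and $\rho'$ injective on $V'$. Given $g,g'$, choose $\sigma,\sigma'$ so
that $\sigma\circ\rho$ agrees with $g$ on $V$ and $\sigma'\circ\rho'$ agrees
with $g'$ on $V'$. This verifies \eqref{csp}.

\emph{Soundness.} Let $M$ be arbitrary, let the sentence hold of $R$, and
fix $\rho,\rho'$ witnessing \eqref{csp}. Take propositional variables
$\xi_a,\zeta_b$ for $a,b\in M$, and consider the clauses
\begin{align*}
\xi_a\lor\zeta_b&\quad\text{for }(a,b)\notin R,\\
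\lnot\xi_a\lor\lnot\xi_{a'}&\quad\text{for }a\ne a'\text{ with }
\rho(a)=\rho(a'),\\
\lnot\zeta_b\lor\lnot\zeta_{b'}&\quad\text{for }b\ne b'\text{ with }
\rho'(b)=\rho'(b').
\end{align*}
We claim that they are satisfiable. Their implication graph has edges
$\lnot\lambda\to\mu$ and $\lnot\mu\to\lambda$ for each clause
$\lambda\lor\mu$. If the claim fails, then by compactness and the criterion
of \cite{APT79} there is a literal $\lambda$ with paths from $\lambda$ to
$\lnot\lambda$ and back. Take both paths shortest.

Each path has at most two edges $\xi_a\to\lnot\xi_{a'}$ within any one fibre
of $\rho$. For suppose that $\xi_{a_i}\to\lnot\xi_{a_i'}$, $i=1,2,3$, occur
in this order within one fibre. Since $a_2'\ne a_3'$, one of these two
points differs from $a_1$, and this gives a shortcut from $\xi_{a_1}$. The
same holds for $\zeta$ and $\rho'$.

The clauses used on the two paths form a finite unsatisfiable set $\Gamma$.
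Let $W$ be the set of those $a$ for which $\xi_a$ occurs in a negative
clause of $\Gamma$. It has at most eight points in each fibre of $\rho$. So
$\cG$ shatters $W$, and some $g\in\cG^3$ is injective on the part of $W$ in
each fibre. Choose $g'$ likewise, and take $\sigma,\sigma'$ from
\eqref{csp}. Make $\xi_a$ true iff $g(a)=\sigma(\rho(a))$, and $\zeta_b$
true iff $g'(b)=\sigma'(\rho'(b))$. This satisfies all positive clauses and
the negative clauses of $\Gamma$, a contradiction. The claim is proved.

In a satisfying assignment, the points $a$ with $\xi_a$ true lie in a set
$V$ that meets each fibre of $\rho$ exactly once. Define $V'$ similarly for
$\zeta$ and $\rho'$. Then $(M\setminus V)\times(M\setminus V')\subseteq R$.
Exchanging each $a\in V$ with $\rho(a)$ gives a permutation of $M$ that
takes $U$ to $V$. Since $M\setminus U\in Q_M$, we get
$M\setminus V\in Q_M$, and likewise $M\setminus V'\in Q_M$. Thus
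$R\in\Br(Q,Q)_M$.
\end{proof}

\subsection{Multivalued dependence}

If $\bar z$ lists the domain of the team, branching is expressed by
$Q_1x\,Q_2y(\mvd{\bar z}{y}\land\varphi)$, as in \cite{E12}. By Theorem
\ref{back}, functional dependence does as well once $\bar z$ may be named.
Since the multivalued atom is not local, one might hope that it could avoid
naming $\bar z$. For proportional quantifiers it cannot.

\begin{prop}\label{mvd}
Suppose that $t(n)$ is unbounded on $\{n\mid t(n)\le2n/3\}$, as it is for
``at least half''. Then no context built with local atoms, multivalued atoms
and monotone quantifiers of type $\langle1\rangle$ uniformly defines
$\Br(Q,Q)$.
\end{prop}
\begin{proof}
Suppose that $\Phi$ does. For finite $M$, define the relations $S_\alpha$ as
in the proof of Lemma \ref{advice}. Consider evaluations of $\theta_\Phi$ in
$(M,\bar S,A)$ with an extra requirement: the team at an occurrence $\alpha$
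of $\mvd{\bar u}{\bar v}$ must contain $s[\bar b/\bar v]$ whenever it
contains $s$ and $(s(\bar u),\bar b)\in S_\alpha$. The fibres of the fixed
evaluation meet this requirement, and adding a fibre that meets it preserves
all atoms. So, as in that proof, $A\in\Br(Q,Q)_M$ iff there is such an
evaluation starting from $\{\epsilon\}$.

Regard an evaluation as a set $E$ of pairs $(\nu,s)$, where $\nu$ is a
subformula occurrence and $s$ is an assignment to the variables bound above
$\nu$. There are polynomially many such pairs. Each requirement on $E$ has
the form ``if $(\nu,s)\in E$ then $\mu$'', where $\mu$ is a condition on $E$
and $A$ with a monotone circuit of polynomial size. Namely:
\begin{itemize}
\item an assignment at a conjunction is present at both conjuncts, and one
at a disjunction is present at some disjunct;
\item for $s$ at $Q'y\,\psi$, the set $\{b\mid(\psi,s[b/y])\in E\}$ is in
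$Q'_M$;
\item an assignment at a proper subformula comes from one at its parent;
\item assignments at literals satisfy them, and the extra requirement holds.
\end{itemize}
The largest such $E$ is found by starting with all pairs and repeatedly
deleting those that violate a requirement. This takes polynomially many
rounds. Hence $B_n^{t,t}$ has monotone circuits of polynomial size. As in
the proof of Theorem \ref{branch}, this contradicts Lemma \ref{biclique}.
\end{proof}

\section{Conclusion and discussion}

For monotone quantifiers, functional dependence is as expressive as one
could hope. It defines all backslashed quantifiers uniformly, and with it
the open formulas capture all downward closed $\ESO(\cQ)$ properties of
nonempty teams. No non-triviality assumption is needed.

The logics differ in what they can do compositionally. Slashed quantifiers
give a uniform definition of every monotone quantifier that is definable at
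all. Dependence atoms do so exactly when there is also a test. For type
$\langle1\rangle$ the dividing line in $\D$ is a polylogarithmic distance of
the threshold from $0$ or $n$. For $\Br(Q,Q)$ in $\D(Q)$ it is a bounded
distance from $0$ or a logarithmic distance from $n$, and no local atom
moves this line.

Two cases are not settled here. Theorem \ref{test} applies to the branching
of two different quantifiers, but we have turned it into a condition on
thresholds only when the two are equal.

\begin{que}
For which pairs of thresholds is $\Br(Q_1,Q_2)$ uniformly definable in
$\D(Q_1,Q_2)$?
\end{que}

Also, the proof of Proposition \ref{mvd} bounds the size of monotone
circuits but not their depth, so the theorem of Raz and Wigderson does not
apply to it.

\begin{que}
Does Theorem \ref{branch} remain true if multivalued atoms are allowed in
condition (2)?
\end{que}

\end{document}
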